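\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Chow}{\operatorname{Chow}}

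\numberwithin{equation}{section}

\title{Moving multiples of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest possible dimension of the Chow variety at a multiple $mC$ of a
smooth curve of genus at least two, as the ambient smooth projective variety varies and the
normal bundle, of rank at least two, is kept fixed. In characteristic $p$ the answer
depends on the digits of $m$ in base $p$. The minimum is always attained on a blow-up of
projective space. It follows that Hartshorne's question on moving a multiple of a curve
with ample normal bundle has a negative answer, in every characteristic, if the multiple is
required to depend only on the curve and its normal bundle. The question for a single
ambient variety is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, varieties are defined over an algebraically closed field $k$ of characteristic
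$p\geq0$. Hartshorne conjectured in \cite[III.4]{hartshorne} that a smooth subvariety with
ample normal bundle has a multiple which moves, as a cycle, in a large algebraic family.
Fulton and Lazarsfeld \cite{fl} gave a counterexample in which the subvariety is a surface,
embedded as the zero section of an ample vector bundle. For a curve $C$ in a smooth
projective variety $X$ the question has remained open, apart from cases such as $\dim X=2$
or $g(C)\leq1$ (see \cite[\S1]{ottem}). Over the complex numbers there is evidence of two
kinds in its favour. Campana and Flenner \cite{cf} proved that a multiple of the zero
section of an ample bundle on a curve does move, and Ottem \cite{ottem} proved that the
class of $C$ is big (see also \cite{lau}).

For surfaces, for curves of genus at most one, and in the theorem of Campana and Flenner,
one can name a multiple that moves knowing only $C$ and its normal bundle $\sN$. In this
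paper we decide exactly when that is possible. More precisely, we compute how many
deformations of $mC$ are forced by $\sN$. The basic estimate of deformation theory gives
$C$ at least $\chi(\sN)$ moduli, and so gives $mC$ at least $m\chi(\sN)$. In positive
characteristic one can also use Mori's idea \cite{mori} of composing the inclusion of $C$
with Frobenius, which raises the degree and preserves the genus. We combine these two
sources of deformations in the second section. Our main result is that in dimension three
and higher no others are forced.

\begin{theorem*}[see \ref{lower} and \ref{main}]
Let $C$ be a smooth projective curve of genus $g\geq2$, let $\sN$ be a vector bundle of
rank $n-1\geq2$ on $C$ and let $m\geq1$. If $p=0$ put $\delta(m)=m\max\{0,\chi(\sN)\}$. If
$p>0$ write $m=\sum m_ip^i$ with $0\leq m_i<p$ and put
\[
\delta(m)=\sum_i m_i\max\bigl\{0,\ p^i(\deg\sN-2g+2)-(n-3)(g-1)\bigr\}.
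\]
\begin{enumerate}
\item For every smooth projective $X$ containing $C$ with normal bundle $\sN$, the Chow
variety of $X$ has dimension at least $\delta(m)$ at the point $mC$.
\item Equality holds for some such $X$, which can be taken to be a blow-up of $\bP^n$.
\end{enumerate}
\end{theorem*}

No assumption is made on $\sN$, so it may be ample or have many sections. In the last
section we deduce that the uniform version of Hartshorne's question fails as soon as one
leaves the two classical cases. It fails even if one only asks for a non-constant family of
cycles, rather than one which covers $X$.

\begin{theorem*}[see \ref{ample}]
On every smooth projective curve $C$ of genus at least two and for every $n\geq3$ there is
an ample vector bundle $\sN$ of rank $n-1$ with the following property. For each $m\geq1$
there is a smooth projective rational variety containing $C$ with normal bundle $\sN$, in
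which none of the cycles $C,2C,\ldots,mC$ moves.
\end{theorem*}

The variety in this statement depends on $m$. We therefore do not obtain a counterexample
to the original question, in which $X$ is fixed first. What the theorem shows is that a
positive answer cannot be reached by lifting a fixed family of cycles from the normal
bundle, nor by any estimate which sees only $\sT_X|_C$.

The closest results we know of are in symplectic geometry. Simple pseudoholomorphic curves
are made regular by perturbing the almost complex structure \cite[Chapter 3]{ms}, and Wendl
\cite{wendl} proved the conjecture of Bryan and Pandharipande \cite{bp} that curves of
index zero are then generically super-rigid. We borrow from this theory the principle of
varying the target instead of the curve. Super-rigidity itself is of no use here, since it
is an infinitesimal statement and an ample bundle acquires sections on finite covers of
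$C$.

The proof of part (2) occupies the third, fourth and fifth sections. We first show that a
curve which degenerates to a multiple of $C$ has bounded genus, and that the limits of its
secant lines form a surface of bounded degree, with bounds independent of $X$. We then
embed $C$ in $\bP^n$ with very large degree and cut its normal bundle down to $\sN$ by
blowing up many subvarieties of codimension two. Curves of bounded genus and large degree
are unobstructed in $\bP^n$, and remain so after a bounded number of these blow-ups. The
bound on secants guarantees that each of the remaining centres imposes the expected number
of conditions. Only dimensions are counted, so generic smoothness is never needed.

\section{Families of cycles and Frobenius}

We first fix notation and prove the lower bound. For the rest of the paper $C$ is a smooth
connected projective curve of genus $g\geq2$, and
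\begin{equation}\label{extension}
0\to\sT_C\to\sV\to\sN\to0
\end{equation}
is an exact sequence of vector bundles on $C$ with $\sV$ of rank $n\geq3$. We put
\[
a=\deg\sV=\deg\sN-2g+2 .
\]
The projective bundle $\bP(\sV)$ parametrises lines in the fibres of $\sV$. Powers of $p$
include $p^0=1$, and when $p=0$ this is by convention the only one.

\begin{definition}
A smooth projective variety $X$ containing $C$ is \textit{of type $\sV$} if there is an
isomorphism $\sT_X|_C\cong\sV$ restricting to the identity on $\sT_C$. We say that $mC$
\textit{moves} in $X$ if it is not an isolated point of the Chow variety $\Chow(X)$ of
effective one-cycles.
\end{definition}

For $X$ of type $\sV$ we have $\sN_{C/X}\cong\sN$ and $-K_X\cdot C=a$. Only the topological
space underlying $\Chow(X)$ matters to us, and we use the following standard facts
\cite[I.3, I.4]{kollar}. Addition of cycles is a morphism with finite fibres. If
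$f_t:\Gamma_t\to X$ is a family of maps from smooth projective curves, parametrised by a
normal variety, then $t\mapsto f_{t*}[\Gamma_t]$ is a morphism to $\Chow(X)$. A morphism
from a smooth curve $T$ to $\Chow(X)$ is given, after a finite base change, by the fibres
of an effective cycle on $X\times T$ whose components are flat over $T$.

For each $h\geq2$ we fix a smooth projective family $\cC_h\to B_h$, with $B_h$ smooth of
finite type and of pure dimension $3h-3$, in which every smooth curve of genus $h$ occurs a
finite non-zero number of times. Moduli of curves with a level structure prime to $p$
provide such a family. We write $\Hom_h(Y)$ for the scheme $\Hom_{B_h}(\cC_h,Y\times B_h)$.

\begin{definition}\label{delta}
For $q$ a power of $p$ let $\epsilon(q)=qa-(n-3)(g-1)$. Let $\delta(m)$ be the maximum of
$\sum\epsilon(q_\nu)$ over all finite, possibly empty, lists of powers of $p$ with
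$\sum q_\nu\leq m$.
\end{definition}

The function $\delta$ is non-negative and satisfies
$\delta(m)+\delta(m')\leq\delta(m+m')$. It is the function of the introduction.

\begin{lemma}\label{digits}
Let $\epsilon^+=\max\{0,\epsilon\}$. If $p=0$ then $\delta(m)=m\max\{0,\chi(\sN)\}$. If
$p>0$ and $m=\sum m_ip^i$ with $0\leq m_i<p$, then $\delta(m)=\sum m_i\epsilon^+(p^i)$.
\end{lemma}

\begin{proof}
The number $\delta(m)$ is also the maximum of $\sum\epsilon^+(q_\nu)$ over lists with
$\sum q_\nu=m$. Since $\epsilon(1)=\chi(\sN)$, this settles the case $p=0$. For $p>0$ we
have $\epsilon^+(pq)\geq p\,\epsilon^+(q)$ because $(n-3)(g-1)\geq0$. Replacing $p$ equal
entries of a list by their sum therefore does not decrease its value. Doing so repeatedly
leads to the expansion of $m$ in base $p$.
\end{proof}

The next statement is a direct application of Mori's method.

\begin{proposition}\label{lower}
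If $X$ is of type $\sV$, then $\dim_{[mC]}\Chow(X)\geq\delta(m)$ for all $m\geq1$.
\end{proposition}

\begin{proof}
Since addition of cycles has finite fibres, it is enough to prove that
$\dim_{[qC]}\Chow(X)\geq\epsilon(q)$ for each power $q$ of $p$. Let $C'\to C$ be the
$k$-linear Frobenius morphism of degree $q$, the identity if $q=1$, and let $f:C'\to X$ be
its composition with the inclusion. The curve $C'$ has genus $g$, so $f$ gives a point of
$\Hom_g(X)$. By \cite[II.1.7]{kollar}, an irreducible component $M$ through this point has
dimension at least
\[
qa+n(1-g)+(3g-3)=\epsilon(q).
\]
Consider the morphism from the normalisation of $M$ to $\Chow(X)$. A point over $qC$ gives
a morphism of degree $q$ from a curve of genus $g$ onto $C$. As $g\geq2$, the
Riemann--Hurwitz formula shows that this morphism is purely inseparable. Its source is then
determined up to isomorphism, and the morphism up to an automorphism of $C$. So the fibre
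over $qC$ is finite and non-empty, and the image of $M$ has dimension $\dim M$.
\end{proof}

\section{Curves close to a multiple: Genus and secants}

In this section $X$ is any variety of type $\sV$. We study the curves which appear when a
multiple of $C$ is deformed, and obtain bounds for them which do not involve $X$.

\begin{definition}
A \textit{degeneration to $jC$ of genus $h$} consists of a smooth connected pointed curve
$(T,0)$, an integral surface $S\subset X\times T$ flat over $T$ with $[S_0]=jC$, and a
smooth projective family of connected curves $\Gamma_t$ of genus $h$ over $T\setminus\{0\}$,
with a family of maps $f_t:\Gamma_t\to X$. We require that each $f_t$ be birational onto
$S_t$ and that its image be different from $C$.
\end{definition}

\begin{lemma}\label{decompose}
Let $(T,0)\to(\Chow(X),[mC])$ be a morphism from a smooth connected pointed curve. After a
finite base change and shrinking $T$ around $0$, the cycle corresponding to $t\neq0$ is
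\[
\Bigl(m-\sum j_\lambda\Bigr)C+\sum_\lambda [S_{\lambda,t}],
\]
where $S_\lambda$ is a degeneration to $j_\lambda C$ and $\sum j_\lambda\leq m$.
Repetitions among the $S_\lambda$ are allowed.
\end{lemma}

\begin{proof}
Over a finite extension of $k(T)$ the generic cycle is a sum of geometrically integral
curves with smooth normalisations. Pass to this extension and take closures in $X\times T$.
The fibres over $0$ are effective cycles adding up to $mC$, so each is a multiple of $C$.
Set aside the copies of $C\times T$, and spread out the normalisations of the other generic
fibres over a punctured neighbourhood of $0$.
\end{proof}

The expected dimension of the family of curves of genus $h$ in the class of $jC$ is
\[
v(h,j)=ja-(n-3)(h-1).
\]

\begin{lemma}\label{expected}
If there is a degeneration to $jC$ of genus $h$, then $h\geq2$ and $v(h,j)\leq\delta(j)$.
\end{lemma}

\begin{proof}
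By semistable reduction \cite{dm}, after a finite base change the family $\Gamma_t$ has a
regular model whose fibre over $0$ is a reduced nodal curve of arithmetic genus $h$.
Resolve the rational map to $X$ by blowing up points of that fibre. The new components are
rational and map into $C$, so they are contracted. Hence $jC$ is the push-forward of the
nodal curve.

Let $\Gamma_\nu$ be the normalisations of those components which dominate $C$. Write
$h_\nu$ for the genus of $\Gamma_\nu$, and $k_\nu$ and $q_\nu$ for the separable and
inseparable degrees of $\Gamma_\nu\to C$. Then $j=\sum k_\nu q_\nu$, and the
Riemann--Hurwitz formula gives
\[
h-1\geq\sum(h_\nu-1)\geq(g-1)\sum k_\nu\geq1 .
\]
It follows that $v(h,j)\leq\sum k_\nu\,\epsilon(q_\nu)\leq\delta(j)$.
\end{proof}

We now turn to secants. Let $G$ be the blow-up of $X\times X$ along the diagonal and let
$D=\bP(\sT_X)$ be the exceptional divisor. The points of $G$ are the pairs $(x,\zeta)$,
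where $\zeta\subset X$ is a subscheme of length two and $x\in\zeta$. The preimage of
$C\times C$ in $G$ is, as a set,
\[
G_C=(C\times C)\cup\bP(\sV).
\]
Here $C\times C$ is identified with its strict transform, which meets $\bP(\sV)$ along the
section $\bP(\sT_C)$.

Given a degeneration and $t\neq0$, let $Y_t$ be the disjoint union of $\Gamma_t$ and $C$,
and let $\phi_t:Y_t\to X$ be the natural map. Call $(y,y')\in Y_t\times Y_t$ a
\textit{double pair} if the restriction of $\phi_t$ to the divisor $y+y'$ is not a closed
immersion. There are finitely many double pairs, because $\phi_t$ is birational onto its
image. Every other pair gives the point $(\phi_t(y),\phi_t(y+y'))$ of $G$, and we let
$W_t\subset G$ be the closure of the set of these points.

After shrinking $T$, the surfaces $W_t$ are, as cycles, the fibres of a closed subscheme
$W\subset G\times T$ which is flat over $T$. The fibre $W_0$ has pure dimension two and is
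supported on $G_C$. We write $\Sigma$ for the union of its irreducible components which lie
in $\bP(\sV)$, so that $W_0$ is supported on $(C\times C)\cup\Sigma$.

Choose once and for all an integer $\alpha>0$, depending only on \eqref{extension}, with
the following two properties. The class $\alpha(F_1+F_2)-\Delta$ is ample on $C\times C$,
where $F_1,F_2$ are fibres of the projections and $\Delta$ is the diagonal. The twist $\sA$
of $\sO_{\bP(\sV)}(1)$ by some line bundle of degree $2\alpha$ on $C$ is very ample. For a
given $m$ we put
\[
\beta=2\alpha^2(m+1)^2 .
\]
The computation below is the one underlying the double point formula \cite[9.3]{fulton}.

\begin{proposition}\label{secants}
Consider a degeneration to $jC$ of genus $h$ with $j\leq m$. Then $2h\leq\beta$, the
surface $\Sigma$ has degree at most $\beta$ with respect to $\sA$, and for all $t\neq0$ in
a neighbourhood of $0$ there are at most $\beta$ double pairs.
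\end{proposition}

\begin{proof}
Let $H$ be an ample $\bQ$-divisor on $X$ with $H\cdot C=1$, let $H_1,H_2$ be its two
pull-backs to $G$, and set $L=\alpha(H_1+H_2)-D$. The restriction of $L$ to $C\times C$ is
numerically $\alpha(F_1+F_2)-\Delta$, and its restriction to $\bP(\sV)$ is numerically
$\sA$. Both are ample, so by flatness
\[
0\leq\deg_{\sA}\Sigma\leq L^2\cdot W_0=L^2\cdot W_t .
\]

The ideal of the diagonal of $X$ generates on $Y_t\times Y_t$ an ideal
$\sO(-\Delta_{Y_t})\cdot\mathfrak a$, where $\mathfrak a$ vanishes exactly at the double
pairs. The blow-up of $\mathfrak a$ maps birationally onto $W_t$, and $D$ pulls back to the
sum of the total transform of $\Delta_{Y_t}$ and the exceptional divisor. The latter is
orthogonal to all pull-backs from $Y_t\times Y_t$. Its self-intersection is
$-e(\mathfrak a)$, where $e(\mathfrak a)$ is the sum of the Hilbert--Samuel multiplicities
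of $\mathfrak a$, and this is at least the number of double pairs. Since $H$ has degree
$j+1$ on $Y_t$ and $\Delta_{Y_t}^2=4-2h-2g$, we find
\[
L^2\cdot W_t=2\alpha^2(j+1)^2-4\alpha(j+1)+(4-2h-2g)-e(\mathfrak a).
\]
As $g\geq2$, this gives $\deg_{\sA}\Sigma+2h+e(\mathfrak a)\leq\beta$.
\end{proof}

\section{Blow-ups of projective space with prescribed type}

We now fix $m$ and construct the varieties on which the lower bound will be attained. Let
$b$ be the dimension of the linear system $|\sA^{\otimes\beta}|$ on $\bP(\sV)$. Choose an
integer $d\geq\max\{2g+1,\,b+2\beta\}$ so large that
\[
H^1(C,\sN^\vee\otimes\sM)=0\quad\text{for all line bundles $\sM$ of degree at least }d-b-2.
\]
Since $n\geq3$, we can embed $C$ in $\bP^n$ as a curve of degree $d$. Write
$\sT=\sT_{\bP^n}|_C$. This bundle is a quotient of $\sO_C(1)^{\oplus n+1}$, so
\begin{equation}\label{vanishing}
H^1(C,\sN^\vee\otimes\sT(-R))=0
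\quad\text{for all effective divisors $R$ of degree at most }b+2 .
\end{equation}

\begin{lemma}\label{generalmap}
There is a homomorphism $u:\sV\to\sT$, extending the inclusion $\sT_C\subset\sT$, with the
following properties.
\begin{enumerate}
\item The determinant of $u$ is non-zero and has only simple zeros $c_1,\ldots,c_s$. In
particular $s=(n+1)d-a$, and $\ell_i=\ker u(c_i)$ is a point of
$\bP(\sV)\setminus\bP(\sT_C)$.
\item A closed subset of $\bP(\sV)$ of pure dimension two and of degree at most $\beta$
with respect to $\sA$ contains at most $b$ of the points $\ell_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{vanishing} with $R=0$, the extensions of $\sT_C\subset\sT$ to $\sV$ form a
non-empty affine space $U$ under $\Hom(\sN,\sT)$. We show that a general $u\in U$ has both
properties.

The determinant of $u$ is that of the induced map $\bar u:\sN\to\sT/\sT_C$. For $x\in C$,
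restriction of $\bar u$ to the divisor $2x$ is by \eqref{vanishing} a surjective affine map
from $U$ to the space of square matrices of size $n-1$ over $k[\tau]/(\tau^2)$. The
matrices with determinant zero have codimension two in this space. Indeed, if the constant
term has corank one there is one non-trivial condition on the linear term, and constant
terms of higher corank have codimension four. Letting $x$ vary proves (1).

Next take $b+1$ points of $\bP(\sV)\setminus\bP(\sT_C)$ lying over distinct points of $C$.
The corresponding lines inject into the fibres of $\sN$. By \eqref{vanishing}, the elements
of $U$ which kill all of them form an affine subspace of codimension $n(b+1)$. On the other
hand, the $(b+1)$-tuples of points which lie on some member of $|\sA^{\otimes\beta}|$ form
a family of dimension at most
\[
b+(n-1)(b+1)<n(b+1).
\]
So for general $u$, no member of $|\sA^{\otimes\beta}|$ contains $b+1$ of the $\ell_i$.

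Finally, a closed subset of projective space of pure dimension and of degree at most
$\beta$ is an intersection of hypersurfaces of degree $\beta$. As $\dim\bP(\sV)=n\geq3$, a
subset as in (2) is not the whole of $\bP(\sV)$, and therefore lies on a member of
$|\sA^{\otimes\beta}|$.
\end{proof}

Fix such a $u$. The image of $u(c_i)$ is a hyperplane in the tangent space of $\bP^n$ at
$c_i$, and it contains the tangent line of $C$. Choose a complement $\Lambda_i$ to that
line in the hyperplane. Let $\xi_i\subset\bP^n$ be the subscheme of the first infinitesimal
neighbourhood of $c_i$ with tangent space $\Lambda_i$. It has length $n-1$. Put
\[
P_i=H^0\bigl(\bP^n,\sI_{\xi_i}(n+m)\bigr)^{\oplus2},
\]
and for $z_i\in P_i$ let $Z_i\subset\bP^n$ be the common zero scheme of the two forms.

The ideal sheaf of $\xi_i$ is generated by quadrics, so the forms of degree $n+m$ vanishing
on $\xi_i$ embed $\bP^n\setminus\{c_i\}$. By Bertini's theorem there is a dense open subset
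$P\subset\prod P_i$ such that for $z=(z_i)\in P$ the following hold.
\begin{itemize}
\item Each $Z_i$ is smooth of codimension two, has tangent space $\Lambda_i$ at $c_i$, and
meets $C$ only in the reduced point $c_i$.
\item Any intersection of $l$ of the $Z_i$ is empty or smooth of codimension $2l$.
\end{itemize}
For $I\subset\{1,\ldots,s\}$ let $\pi_I:X_I\to\bP^n$ be the blow-up of the product of the
ideals of the $Z_i$ with $i\in I$, and let $E_i$ be the inverse image of $Z_i$. Locally the
$Z_i$ through a point are cut out by disjoint pairs from one system of coordinates. Hence
$X_I$ is smooth, and the Jacobian determinant of $\pi_I$ has divisor $\sum_{i\in I}E_i$.
When $I=\{1,\ldots,s\}$ we write $\pi:X_z\to\bP^n$. We identify $C$ with its strict
transform in $X_z$, which meets each $E_i$ transversally at the single point $c_i$.

\begin{lemma}\label{type}
For $z\in P$ the variety $X_z$ is of type $\sV$. The isomorphism $\sT_{X_z}|_C\cong\sV$ can
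be chosen so that the kernel of $d\pi$ at $c_i$ is $\ell_i$.
\end{lemma}

\begin{proof}
Take local coordinates $x,y,w_1,\ldots,w_{n-2}$ at $c_i$ in which $Z_i$ is given by $x=y=0$
and $C$ by $y=w_1=\cdots=w_{n-2}=0$. Near $C$ the blow-up is given by $y=xy'$. Along $C$
the image of $d\pi$ is therefore generated by $\partial_x$, $x\partial_y$ and the
$\partial_{w_l}$. So $d\pi$ identifies $\sT_{X_z}|_C$ with the sheaf of those sections of
$\sT$ whose value at each $c_i$ lies in the image of $u(c_i)$. This sheaf contains
$u(\sV)$, and both have colength $s$ in $\sT$, so they are equal. The map
$u^{-1}\circ d\pi$ is the required isomorphism.
\end{proof}

\section{Proving the upper bound}

We keep the notation of the previous section. The plan is to count the curves in $\bP^n$
which meet almost all of the centres $Z_i$ in a non-degenerate way, and then to show that
every curve close to a multiple of $C$ is among them.

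\begin{definition}\label{defQ}
Let $2\leq h\leq\beta/2$ and $1\leq j\leq m$, and let $I\subset\{1,\ldots,s\}$ have at most
$b+\beta$ elements. We denote by $Q(h,j,I)\subset P\times\Hom_h(\bP^n)$ the constructible
set of pairs $(z,\,f:\Gamma\to\bP^n)$ such that
\begin{enumerate}
\item $f^*\sO(1)$ has degree $jd$;
\item $f^{-1}(Z_i)$ is a finite scheme of length $j$ for every $i$;
\item for $i\notin I$, the restriction of $f$ to $f^{-1}(Z_i)$ is a closed immersion whose
image does not contain $c_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{count}
We have $\dim Q(h,j,I)\leq\dim P+v(h,j)$.
\end{lemma}

\begin{proof}
First fix the $z_i$ with $i\in I$, and with them the smooth variety $X_I$. A map $f$
occurring in $Q(h,j,I)$ with these $z_i$ lifts uniquely to $\tilde f:\Gamma\to X_I$. The
image of $\tilde f$ is not contained in $E=\sum_{i\in I}E_i$, and $\tilde f^*E$ has degree
$j|I|$. The Euler sequence and the adjugate matrix of $d\pi_I$ give maps
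\[
\bigl(\pi_I^*\sO(1)(-E)\bigr)^{\oplus n+1}\to\pi_I^*\sT_{\bP^n}(-E)\to\sT_{X_I}
\]
which are surjective away from $E$. The line bundle $\pi_I^*\sO(1)(-E)$ has degree
\[
j(d-|I|)\geq d-b-\beta\geq\beta>2h-2
\]
on $\Gamma$. Hence $H^1(\Gamma,\tilde f^*\sT_{X_I})=0$. By Riemann--Roch, the dimension of
$\Hom_h(X_I)$ at $\tilde f$ is then at most
\begin{equation}\label{homdim}
3h-3+h^0(\Gamma,\tilde f^*\sT_{X_I})=j\bigl((n+1)d-|I|\bigr)-(n-3)(h-1).
\end{equation}
The same number bounds the dimension of the set of possible $f$.

Now fix $f$ as well, and let $i\notin I$. Suppose that $R$ is an effective divisor of
degree $j$ on $\Gamma$ which $f$ embeds into $\bP^n\setminus\{c_i\}$. The disjoint union of
$\xi_i$ and $f(R)$ has length at most $n-1+m$, so it imposes independent conditions on
forms of degree $n+m$. The condition $f(R)\subset Z_i$ thus defines a subspace of
codimension $2j$ in $P_i$. The divisors $R$ depend on at most $j$ parameters. It follows
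that the $z_i$ satisfying (2) and (3) form a subset of codimension at least $j$ in $P_i$.

Subtracting $j(s-|I|)$ from \eqref{homdim} and using $(n+1)d-s=a$, we obtain
\[
\dim Q(h,j,I)-\dim P\leq ja-(n-3)(h-1).\qedhere
\]
\end{proof}

\begin{proposition}\label{membership}
Let $z\in P$ and consider a degeneration to $jC$ of genus $h$ in $X_z$, with $j\leq m$.
Then $2\leq h\leq\beta/2$. Moreover, for all $t\neq0$ in a neighbourhood of $0$ there is a
set $I$ with $|I|\leq b+\beta$ such that $(z,\pi\circ f_t)\in Q(h,j,I)$.
\end{proposition}

\begin{proof}
The bounds on $h$ are contained in Lemma \ref{expected} and Proposition \ref{secants},
which apply by Lemma \ref{type}. The curve $C$ is not contained in any $E_i$, and it is
disjoint from $E_i\cap E_{i'}$ for $i\neq i'$. After shrinking $T$ the same holds for all
$S_t$. Since $S_t$ is numerically equivalent to $jC$, conditions (1) and (2) of Definition
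\ref{defQ} are satisfied. It remains to see that (3) fails for at most $b+\beta$ indices.

We use the notation $Y_t$, $\phi_t$, $W_t$ and $\Sigma$ of the third section. The divisor
$\phi_t^*E_i$ on $Y_t$ is the disjoint union of $f_t^*E_i$ and the point $c_i\in C$. So (3)
holds at $i$ if $\pi\circ\phi_t$ is a closed immersion on $\phi_t^*E_i$. Suppose that it is
not. Then $\pi\circ\phi_t$ identifies two points of this divisor or kills a tangent vector
to it. In either case there is a divisor $y+y'\leq\phi_t^*E_i$ on which $\pi\circ\phi_t$ is
not a closed immersion.

The first possibility is that $(y,y')$ is a double pair. There are at most $\beta$ of
these, and the point $\phi_t(y)$ lies on only one of the $E_i$. This case therefore
accounts for at most $\beta$ indices.

Otherwise $(y,y')$ defines a point of $W_t$ which lies in the closed set
\[
G_i=\{(x,\zeta)\in G : x\in E_i\text{ and }\pi|_\zeta\text{ is not a closed immersion}\}.
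\]
We claim that $G_i\cap G_C=\{\ell_i\}$. Indeed, a point of this intersection has $x=c_i$.
As $\pi$ is injective on $C$, the scheme $\zeta$ is a tangent vector at $c_i$, and by Lemma
\ref{type} it spans $\ell_i$. Now $\ell_i\notin\bP(\sT_C)$, so $\ell_i$ does not lie on the
strict transform of $C\times C$. If $\ell_i\notin\Sigma$, it follows that $W_0$ is disjoint
from $G_i$. By properness the same then holds for $W_t$ when $t$ is near $0$. So after
shrinking $T$ the second case occurs only if $\ell_i\in\Sigma$. By Proposition
\ref{secants} and Lemma \ref{generalmap}(2), there are at most $b$ such indices.
\end{proof}

\begin{theorem}\label{main}
For every exact sequence \eqref{extension} and every $m\geq1$ there is a smooth projective
variety $X$ of type $\sV$, obtained by blowing up $\bP^n$, such that
\[
\dim_{[m'C]}\Chow(X)=\delta(m')\quad\text{for all }1\leq m'\leq m .
\]
\end{theorem}

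\begin{proof}
There are finitely many triples $(h,j,I)$ as in Definition \ref{defQ}. By Lemma
\ref{count} we can choose $z\in P$ so that for each of them the fibre $Q(h,j,I)_z$ is empty
or has dimension at most $v(h,j)$. Let $X=X_z$. In view of Lemma \ref{type} and Proposition
\ref{lower}, only the upper bound has to be proved.

For $1\leq j\leq m$, consider the maps $f:\Gamma\to X$ such that $\pi\circ f\in Q(h,j,I)_z$
for some $h$ and $I$ with $v(h,j)\leq\delta(j)$. These maps have bounded degree, and each is
determined by $\pi\circ f$. They therefore form a constructible set of dimension at most
$\delta(j)$. Let $\Omega_j\subset\Chow(X)$ be the closure of the set of their cycles
$f_*[\Gamma]$, so that $\dim\Omega_j\leq\delta(j)$.

Let $\Omega$ be the set of all cycles
\[
\Bigl(m'-\sum j_\lambda\Bigr)C+\sum_\lambda\gamma_\lambda
\quad\text{with }\gamma_\lambda\in\Omega_{j_\lambda}\text{ and }\sum j_\lambda\leq m' .
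\]
It is a finite union of closed sets, each of dimension at most
$\sum\delta(j_\lambda)\leq\delta(m')$. Take any irreducible curve in $\Chow(X)$ through
$m'C$ and apply Lemma \ref{decompose} to its normalisation. By Lemma \ref{expected} and
Proposition \ref{membership}, the cycle $[S_{\lambda,t}]$ lies in $\Omega_{j_\lambda}$ for
general $t$. Hence the curve is contained in $\Omega$. An irreducible component of
$\Chow(X)$ through $m'C$ is either a point or a union of such curves, so it is contained in
$\Omega$ as well.
\end{proof}

\begin{remark}
Each choice above was made in a non-empty Zariski open set, so the theorem holds over
countable fields too. For $n=3$ the variety $X$ is the blow-up of $\bP^3$ along disjoint
smooth complete intersection curves of type $(m+3,m+3)$.
\end{remark}

\section{Curves with ample normal bundle}

We finish by returning to Hartshorne's question. The number $\delta(m)$ does not depend on
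the class of the extension \eqref{extension}, and it is positive exactly when
$\epsilon(q)>0$ for some power $q\leq m$ of $p$. Proposition \ref{lower} and Theorem
\ref{main} thus give the following criterion.

\begin{corollary}\label{criterion}
Let $\sN$ be a vector bundle of rank $n-1\geq2$ on a smooth projective curve $C$ of genus
$g\geq2$. The cycle $mC$ moves in every smooth projective variety containing $C$ with
normal bundle $\sN$ if and only if
\[
q(\deg\sN-2g+2)>(n-3)(g-1)
\]
for some power $q\leq m$ of $p$. In characteristic zero such an $m$ exists if and only if
$\deg\sN>(n-1)(g-1)$, and then $m=1$ will do. In positive characteristic it exists if and
only if $\deg\sN>2g-2$, and the least one is a power of $p$.
\end{corollary}

Ampleness plays no part in this criterion, and ample bundles can have very small degree.

\begin{theorem}\label{ample}
Let $C$ be a smooth projective curve of genus $g\geq2$ and let $n\geq3$. There is an ample
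vector bundle $\sN$ of rank $n-1$ on $C$ such that for every $m\geq1$ some smooth
projective rational variety contains $C$ with normal bundle $\sN$, and none of
$C,2C,\ldots,mC$ moves in it.
\end{theorem}

\begin{proof}
Let $r\geq1$ be invertible in $k$. Take a connected cyclic \'etale cover $\rho:C'\to C$ of
degree $r$ and a line bundle $\sM$ of degree one on $C'$. The pull-back of
$\sN_r=\rho_*\sM$ to $C'$ is the direct sum of the $r$ conjugates of $\sM$. Hence $\sN_r$
is ample, of rank $r$ and degree one. Put $\sN=\sN_{n-1}$ if $n-1$ is invertible in $k$,
and $\sN=\sN_{n-2}\oplus\sN_1$ otherwise. Then $\deg\sN\leq2\leq2g-2$, so $a\leq0$ and
$\delta$ vanishes identically. Now apply Theorem \ref{main} with $\sV=\sT_C\oplus\sN$.
\end{proof}

\begin{remark}
The hypotheses on $g$ and $n$ are both needed. If $g\leq1$ and $\sN$ is ample, then
$\chi(\sN)>0$ and $C$ itself moves. If $X$ is a surface, its Hilbert scheme has dimension
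at least
\[
\chi(\sO_{mC}(mC))=\tfrac12m(m+1)\deg\sN-m(g-1)
\]
at the divisor $mC$, which therefore moves once $(m+1)\deg\sN>2g-2$.
\end{remark}

\begin{example}
The dependence on the characteristic is already visible for $g=2$ and $n=4$, with $\sN$ a
sum of three line bundles of degree one. Here $-K_X\cdot C=1$ and $\epsilon(q)=q-1$. In
characteristic zero $\delta$ vanishes, so no fixed multiple of $C$ moves in every such
fourfold, although the normal bundle is ample and the canonical degree is negative. In
characteristic $p$ the cycle $pC$ always moves, whereas $(p-1)C$ need not. By Lemma
\ref{digits}, $\delta(m)$ is then $m$ minus the sum of the digits of $m$ in base $p$.
\end{example}

\begin{remark}
The integer $m$ enters the construction twice: through the degree $d$ of $C$ in $\bP^n$,
and through the degree of the equations of the $Z_i$. Lemma \ref{count} uses the latter to
separate $j$ points of a curve, and for fixed centres it gives no information when $j$ is
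large. This is why our argument does not decide whether some multiple of $C$ moves in a
given projective variety.
\end{remark}

\end{document}
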